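\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\T}{\cdot_{\TT}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sfm}{\mathsf{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
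\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[defn]{Example}
\newtheorem{rem}[defn]{Remark}

\title{The renormalized time-ordered product\\ on a domain closed under the operator product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In perturbative algebraic quantum field theory the renormalized time-ordered product is known to be an associative binary operation on the time-ordered multilocal functionals. This domain is not closed under the operator product. For the scalar field on Minkowski space we construct an algebra of microcausal functionals which contains all the local ones and is closed under both products. Every translation invariant Epstein--Glaser prescription extends to it as a commutative, associative, causal and field independent product. For one Poincar\'e covariant and unitary prescription, the time-ordering operator is the exponential of a renormalized functional Laplacian. As a consequence, the M{\o}ller map of a local interaction is invertible on this algebra.

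In the second part we disprove the two natural strengthenings of this result. The time-ordered product cannot be extended to all microcausal functionals, or even to all polynomial ones, without violating Einstein causality. Moreover there is a flat globally hyperbolic spacetime on which no algebra of microcausal functionals carries both products with the properties obtained in Minkowski space.
\end{abstract}

\section{Introduction}

Causality ties together the two products of perturbative quantum field theory. The operator product $\star$ describes the free quantum field, the time-ordered product $\T$ serves to switch on the interaction, and the two agree when the first factor is localized later than the second. For regular functionals they live on the same space \cite{BDF}. Local nonlinear observables require renormalization, and the construction of Epstein and Glaser \cite{EG} yields at first only a sequence of multilinear maps on local functionals.

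Rejzner's thesis \cite{Rej} and her paper with Fredenhagen \cite{FR} showed that these maps come from a binary associative product. Its domain $\Dc_\TT$ is the image of the multilocal functionals under the time-ordering operator $\TT$, and the renormalized Batalin--Vilkovisky formalism is built on it. Gwilliam and Rejzner \cite{GwR} enlarged the domain by admitting smooth coefficient functions of several points. To our knowledge these are the largest domains obtained so far, and they are the ones used in current work \cite{RS,GrR}.

Neither of them is an algebra for $\star$. If $f$ is supported earlier than $g$, then
\[
\ph^2(f)\star\ph^2(g)-\ph^2(f)\T\ph^2(g)=4\hbar\int f(x)g(y)(\Delta_+-\Delta_F)(x-y)\ph(x)\ph(y)+O(\hbar^2)\,.
\]
The kernel is singular on the light cone, whereas the lowest coefficient of an element of $\Dc_\TT$ is multilocal. This matters, because the formula for the inverse of the M{\o}ller map contains the time-ordered product of a $\star$-product. In \cite{Rej,FR} this inverse and the resulting interacting star product are introduced for regular functionals; see also \cite{HR}.

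The present work removes this restriction in the setting of the theorem of \cite{Rej}, the scalar field on Minkowski space. We introduce a space $\fH$ of \emph{holonomic functionals}. It contains the multilocal functionals of \cite{Rej,FR,GwR}, and $\fH[[\hbar]]$ is closed under $\star$. Our main result, Theorem~\ref{main}, states that every translation invariant renormalization prescription extends to an associative product on the whole of $\fH[[\hbar]]$. One would like to go further and have the product on all microcausal functionals, or to have such a common domain on every globally hyperbolic spacetime. Theorems~\ref{nogo1} and \ref{nogo2} show that both statements are false.

Our tool is analytic regularization. It goes back to \cite{BGG,Sp} and was brought into causal perturbation theory in \cite{DFKR,Dang}; Bernstein's functional equation is used for renormalization in \cite{Bor,Dang}. These works renormalize graphs with local vertices. Here the regularization is applied to the kernel of a nonlocal functional, one contraction at a time. We also use the idea behind Theorem~0 of \cite{EG}, the largest time equation \cite{Vel}, and the order by order comparison of prescriptions familiar from the main theorem of renormalization \cite{BDF}.

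Section~\ref{prelim} collects the mathematical tools. In Section~\ref{algebra} we construct the algebra of observables, and in Section~\ref{renorm} the time-ordered product. Section~\ref{limits} contains the two negative results.

\section{Mathematical preliminaries}\label{prelim}

Let $\M$ be the four-dimensional Minkowski space, $V_\pm$ the open light cones and $\sigma(x)\doteq|\vec x|^2-(x^0)^2$. An object on $\M^n$ is called \emph{invariant} if it is unchanged by simultaneous translations of all $n$ points. By $\CT$ we denote the constant term of a Laurent expansion at $\la=0$.

\subsection{Products of distributions}\label{products}

For a closed cone $C$ let $\Dc'_C$ be the space of distributions with wave front set in $C$. We use the following facts from \cite[Section 8.2]{Hor}. A sequence converges in $\Dc'_C$ if it converges weakly and is bounded in the H\"ormander seminorms. If $C_1+C_2$ does not meet the zero section, the product $\Dc'_{C_1}\times\Dc'_{C_2}\to\Dc'_{C_1\cup C_2\cup(C_1+C_2)}$ is defined and is sequentially continuous in each factor. The tensor product is sequentially continuous as well.

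Two consequences will be needed. Firstly, if one factor is of class $C^r$ and the other of order $r$, this product is the elementary one, as one sees by mollifying the first factor. Secondly, let $v_\la$ be meromorphic and, away from its poles, locally bounded in $\Dc'_{C_1}$. Then for $w\in\Dc'_{C_2}$ the product $v_\la w$ is meromorphic, and its Laurent coefficients are those of $v_\la$ multiplied by $w$. Indeed, the Riemann sums of a contour integral of $v_\la$ converge in $\Dc'_{C_1}$.

\subsection{Holonomic distributions}

Let $\mathcal A$ be the algebra of differential operators with polynomial coefficients on $\RR^N$, and let $\mathcal A_k$ be spanned by the $x^\al\pa^\beta$ with $|\al|+|\beta|\le k$.

\begin{defn}
A distribution $t$ of finite order on $\RR^N$ is \textbf{holonomic} if $\dim\mathcal A_kt\le Ck^N$ for some $C$ and all $k\geq1$.
\end{defn}

Constants and $\delta$ are holonomic. The property is preserved by sums, tensor products, complex conjugation, linear changes of variables and the action of $\mathcal A$.

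Let $P$ be a real polynomial and $S$ a union of connected components of $\{P>0\}$. Let $P_S^\la$ be equal to $P^\la$ on $S$ and to $0$ elsewhere. For $\re\la>r$ this is a holomorphic family of $C^r$ functions. The next lemma is known in the theory of $D$-modules (see \cite{Oaku}); we include its derivation from Bernstein's theorem.

\begin{lem}\label{bernstein}
If $t$ is holonomic, then $P_S^\la t$, defined for large $\re\la$, extends meromorphically to $\CC$. Its order is bounded on each right half-plane, and all its Laurent coefficients are holonomic.
\end{lem}

\begin{proof}
Bernstein's theorem \cite{Ber}, \cite[Chapter 1]{Bj} provides a polynomial $b\ne0$ and $L\in\mathcal A[s]$ such that $b(s)P^st=L(s)P^{s+1}t$ in the module $(\mathcal At)[P^{-1},s]P^s$. For large $\re\la$ the function $P_S^\la$ obeys the same rules of differentiation as the symbol $P^s$ and absorbs any given power of $P^{-1}$. Hence
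\[
b(\la)P_S^\la t=L(\la)\big(P_S^{\la+1}t\big)\,.
\]
Iterating this gives the continuation and the bound on the order.

Fix $\la_0$ and put $p\doteq\deg b$. The denominators arising in the iteration are products of $b(\la+i)$ over distinct integers $i$, so they vanish at $\la_0$ to order at most $p$. Thus $P_S^{\la-k}t$ has a pole of order at most $p$ at $\la_0$, for every integer $k$. The same holds for $P_S^{\la-k}v$ with $v\in\mathcal At$, since it is an $\mathcal A[\la]$-linear combination of such families.

Let $c_j$ be the coefficient of $(\la-\la_0)^j$ in $P_S^\la t$, where $j\ge-p$, and let $d\doteq\deg P$. For $A\in\mathcal A_k$ the Leibniz rule gives
\[
A(P_S^\la t)=\sum_{i=0}^k\la^iP_S^{\la-k}v_i\,,\qquad v_i\in\mathcal A_{(d+1)k}t\,.
\]
So $\mathcal A_kc_j$ lies in the span of the Laurent coefficients of orders $-p,\dots,j$ of the families $P_S^{\la-k}v$, $v\in\mathcal A_{(d+1)k}t$. This span has dimension at most $(j+p+1)C(d+1)^Nk^N$.
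\end{proof}

\subsection{Regularized propagators}

\begin{defn}
A \textbf{regulator} on $\M^l$ is a family of functions $K^\la$, defined for large $\re\la$, which is a finite sum of terms $c(\la)\,g\,\pa_\la^jP_S^{\la+\nu}$. Here $c$ is entire, $\nu\in\CC$, $g$ is smooth, and $g$, $P$, $S$ are invariant.
\end{defn}

Let $t$ be holonomic and invariant, possibly depending on further points. By Lemma~\ref{bernstein}, $K^\la t$ is meromorphic and
\begin{equation}\label{CTt}
\CT K^\la t=\sum_ig_it_i\,,
\end{equation}
a finite sum with smooth invariant $g_i$ and holonomic invariant $t_i$ supported in $\supp t$.

Fix a mass $m\ge0$. The Wightman function and the Feynman propagator are $\Delta_+=W(\sigma+i0x^0)$ and $\Delta_F=W(\sigma+i0)$, where
\begin{equation}\label{W}
W(s)=\frac1{4\pi^2s}+a(s)\log s+b(s)\,,
\end{equation}
with entire functions $a,b$ and $a(0)=m^2/16\pi^2$. We have $(\Box+m^2)\Delta_F=-i\delta$, and we put $i\Delta(x)\doteq\Delta_+(x)-\Delta_+(-x)$. Choose a unit of length and define $\Delta_+^\la$ and $\Delta_F^\la$ by replacing $W(s)$ with $s^\la W(s)$. Let $\overline\Delta{}_F^\la$ be the complex conjugate of $\Delta_F^{\bar\la}$. These three families are regulators, because $s^\la\log s=\pa_\la s^\la$ and $(\sigma\pm i0)^\la=e^{\pm i\pi\la}|\sigma|^\la$ for $\sigma<0$. They have the following properties.
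\begin{enumerate}[{\bf P 1.}]
\item The family $\Delta_+^\la$ is entire and locally bounded in $\Dc'_{\M\times\overline V_+}$, and $\Delta_+^0=\Delta_+$. Indeed, $(\sigma+i0x^0)^\la$ is the boundary value of a function holomorphic in a tube, with polynomial bounds locally uniform in $\la$. Its Fourier transform is therefore supported in one closed light cone, which we take to be $\overline V_+$.
\item The family $\Delta_F^\la$ is even, Lorentz invariant and holomorphic for $\re\la>-1$, and $\Delta_F^0=\Delta_F$. Here we use that $(\sigma+i0)^\la$ has poles only at $\la=-2,-3,\dots$ \cite[III.2.4]{GS}.
\item For $x\notin\overline V_-$ we have $\Delta_F^\la(x)=\Delta_+^\la(x)$ and $\overline\Delta{}_F^\la(x)=\Delta_+^\la(-x)$.
\item For large $\re\la$ all three vanish at $x=0$ to any prescribed order.
\end{enumerate}

\section{Algebra of observables}\label{algebra}

\subsection{Holonomic functionals}

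The configuration space is $\E\doteq C^\infty(\M,\RR)$, and functionals are complex valued and smooth in the sense of Bastiani. We write $\pa_\psi F\doteq\langle F^{(1)},\psi\rangle$ and $\ph^a(f)\doteq\int f\ph^a$. The support of $F$ is the closure of the union of the supports of the $F^{(1)}(\ph)$. It follows that $F^{(l)}(\ph)$ is supported in $(\supp F)^l$. We say that $F$ is \emph{later} than $G$ if $\supp F\cap(\supp G+\overline V_-)=\varnothing$; for formal power series this is required of all pairs of coefficients.

A compactly supported functional is \emph{local} if near each configuration it has the form $\int f(j^r_x\ph)\,dx$ with a smooth function $f$ of a finite jet, compactly supported in $x$ (compare \cite{BDLR}). Local functionals generate the algebra $\F_\ml$ of \emph{multilocal} ones. A compactly supported functional is \emph{microcausal}, $F\in\F_\mc$, if $\WF F^{(l)}(\ph)$ contains no covector from $\overline V{}_+^l\cup\overline V{}_-^l$, for all $l$ and $\ph$.

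For an invariant distribution $t$ on $\M^n\times\M^l$ and $f\in\Dc(\M^{n+l})$ we put
\[
[t,f](y)\doteq\int t(x,y)f(x,y)\,dx\ \in\Ec'(\M^l)\,.
\]

\begin{defn}
A map $u:\E\to\Ec'(\M^l)$ is of \textbf{holonomic type} if each configuration has a neighbourhood on which $u$ is a finite sum
\begin{equation}\label{rep}
u(\ph)=\sum_i[t_i,f_i(\ph)]\,.
\end{equation}
Here the $t_i$ are holonomic and invariant, and the $f_i$ are continuous maps into the test functions supported in a fixed compact set.

The space $\fH_l$ consists of those $u$ whose pairings with smooth functions are smooth in $\ph$ and whose derivatives $u^{(k)}:\E\to\Ec'(\M^{l+k})$, $k\geq0$, are all of holonomic type. The compactly supported elements of $\fH_0$ form the space $\fH$ of \textbf{holonomic functionals}.
\end{defn}

\begin{exa}
The derivatives of a local functional are sums of terms $f(j^r_{y_1}\ph)\,\pa^\al\delta(y_2-y_1,\dots,y_l-y_1)$, so local functionals are holonomic. In the same way $\fH$ contains the regular polynomials and the functionals $\int f(j^r_{x_1}\ph,\dots,j^r_{x_n}\ph)$ of \cite{GwR}. By the Leibniz and chain rules it is closed under pointwise products and under smooth functions of real elements. In particular $\F_\ml\subset\fH$.
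\end{exa}

Suppose that $t$ has order $r$ near $\supp f$. The generators of simultaneous translations annihilate $t$, so integration by parts gives, for every $N$,
\begin{equation}\label{estimate}
\big|\widehat{[t,f]}(k)\big|\le C_N\,\|t\|_r\,\|f\|_{C^{r+N}}\,(1+|k|)^r\,(1+|k_1+\dots+k_l|)^{-N}\,.
\end{equation}
Here $\|t\|_r$ is the norm dual to $C^r$ on a compact neighbourhood of $\supp f$. Hence $[t,f]\in\Dc'_{\Lambda_l}$, where $\Lambda_l\doteq\{k_1+\dots+k_l=0\}$. By the Banach--Steinhaus theorem, a weakly convergent sequence of invariant distributions $t$ gives a sequence $[t,f]$ converging in $\Dc'_{\Lambda_l}$.

The cone $\Lambda_l$ contains no nonzero element of $\overline V{}^l_\pm$, so $\fH\subset\F_\mc$. The bound \eqref{estimate} for $F^{(l)}(\ph)$ is uniform on compact sets of configurations. Holonomic functionals are therefore equicausal in the sense of \cite{HRV}.

For $u\in\fH_l$ and a regulator $K$ on $\M^l$ we define
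\[
(Q_Ku)(\ph)\doteq\CT K^\la u(\ph)\,.
\]
For large $\re\la$ the product $K^\la u(\ph)$ is that of a $C^r$ function with a distribution of order at most $r$. So \emph{$Q_Ku$ depends only on $u$ and not on the representation \eqref{rep}}.

\begin{lem}\label{operations}
The spaces $\fH_l$ are stable under functional derivatives, tensor products, multiplication by smooth functions, integration over one of the points, and the operators $Q_K$. The operator $Q_K$ does not enlarge the support of $u(\ph)$. It commutes with functional derivatives, with multiplication by smooth functions, and with integration over points on which $K$ does not depend.
\end{lem}

\begin{proof}
Only the statements on $Q_K$ need an argument. We have $K^\la u=\sum_i[K^\la t_i,f_i]$. By \eqref{CTt} the constant term exists and is of holonomic type. The statements on supports, multiplication and integration hold for large $\re\la$ and persist under analytic continuation.

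On a convex neighbourhood where both $u$ and $u^{(1)}$ have the form \eqref{rep}, multiply the identity
\[
u(\ph+\psi)-u(\ph)=\int_0^1\langle u^{(1)}(\ph+s\psi),\psi\rangle\,ds
\]
by $K^\la$. The integral over $s$ acts only on the test functions $f_i$. We may thus continue in $\la$ and take constant terms, which gives the same identity for $Q_Ku$ and $Q_Ku^{(1)}$. The new integrand is jointly continuous in $\ph$ and $\psi$, so $Q_Ku$ is continuously differentiable with derivative $Q_Ku^{(1)}$. Higher derivatives follow by induction.
\end{proof}

\subsection{The star product}

The operator product is
\[
F\star G\doteq\sum_{k\ge0}\frac{\hbar^k}{k!}\big\langle F^{(k)}\otimes G^{(k)},\Delta_+^{\otimes k}\big\rangle\,.
\]
On equicausal functionals it is well defined and associative, and complex conjugation is an involution for it \cite{HRV}. We now express it through the operators $Q_K$.

\begin{lem}\label{hormander}
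Let $u\in\fH_l$ and $v\in\fH_{l'}$ depend on the points $y$ and $y'$ respectively, and let $n\le l,l'$. Put $w\doteq\prod_{a=1}^n\Delta_+(y_a-y_a')$, and let $Q_a$ belong to the regulator $\Delta_+^\la(y_a-y'_a)$. Then
\begin{enumerate}[(a)]
\item $Q_n\cdots Q_1(u\otimes v)=w\cdot(u\otimes v)$, with the product of Section~\ref{products};
\item $Q_K\big(w\cdot(u\otimes v)\big)=w\cdot(Q_Ku\otimes v)$ for every regulator $K$ depending only on $y$, and similarly for $y'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $C$ be the closed cone of covectors $(k,k')$ with $k_1+\dots+k_l\in\overline V_+$. It contains $\WF(u\otimes v)$, on which this sum is zero. On the wave front sets of $\Delta_+^\la(y_a-y_a')$ and of $w$ the sum lies in $\overline V_+\setminus\{0\}$. Multiplication by these distributions is therefore defined on $\Dc'_C$ and preserves it. By \textbf{P\,1} and Section~\ref{products}, the product with $\Delta_+^\la(y_a-y_a')$ is entire in $\la$, and at $\la=0$ it is the product with $\Delta_+(y_a-y'_a)$. Applying this $n$ times gives (a).

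(b) For a smooth invariant function $h(y)$ we have $h\cdot(w\cdot(u\otimes v))=w\cdot(hu\otimes v)$. Fix $\ph$, a large $r$ and $\re\la$ so large that $K^\la\in C^r$, and let $h\to K^\la$ locally in $C^r$. The left side converges weakly. On the right, $hu=\sum[ht_i,f_i]$ converges to $K^\la u$ in $\Dc'_{\Lambda_l}$. Hence
\[
K^\la\big(w\cdot(u\otimes v)\big)=w\cdot(K^\la u\otimes v)\,.
\]
By \eqref{estimate} the meromorphic family $K^\la u$ is locally bounded in $\Dc'_{\Lambda_l}$ away from its poles. So we may take constant terms as in Section~\ref{products}.
\end{proof}

Everything said so far applies equally to functionals $\Phi(\ph_1,\ph_2)$ of two fields. Let $\sfm\Phi(\ph)\doteq\Phi(\ph,\ph)$ and $(F\otimes G)(\ph_1,\ph_2)\doteq F(\ph_1)G(\ph_2)$. For a regulator $K^\la(y_1-y_2)$ we define
\[
\Gamma^KF\doteq\int Q_KF^{(2)}\,,\qquad
\Gamma^K_{ij}\Phi\doteq\int Q_K\frac{\delta^2\Phi}{\delta\ph_i(y_1)\delta\ph_j(y_2)}\,,\qquad D\doteq\Gamma_{12}^{\Delta_+}\,,
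\]
where $\int$ is the integral over $y_1,y_2$. These operators preserve holonomic functionals and commute with derivatives, so they do not enlarge supports. Lemmas~\ref{operations} and \ref{hormander} now give the following.

\begin{prop}\label{star}
For $F,G\in\fH$ we have $F\star G=\sfm\,e^{\hbar D}(F\otimes G)$. In particular $(\fH[[\hbar]],\star)$ is a $*$-algebra. Moreover
\begin{equation}\label{commute}
\Gamma_{11}^KD^n(F\otimes G)=D^n(\Gamma^KF\otimes G)\,,\qquad\Gamma_{22}^KD^n(F\otimes G)=D^n(F\otimes\Gamma^KG)\,.
\end{equation}
\end{prop}

\begin{rem}
Another Hadamard function differs from $\Delta_+$ by a smooth symmetric function $v$. The equivalence $\exp\frac\hbar2\langle v,\frac{\delta^2}{\delta\ph^2}\rangle$ between the two star products preserves $\fH[[\hbar]]$, by Lemma~\ref{operations}. The algebra does not depend on this choice.
\end{rem}

\section{Renormalization}\label{renorm}

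\subsection{The time-ordering operator}

A \emph{time-ordering operator} is a series $\TT=\id+O(\hbar)$ of linear maps $\fH\to\fH$ with the following properties.
\begin{enumerate}[{\bf T 1.}]
\item {\bf Starting element.} $\TT1=1$.
\item {\bf Field independence.} $\pa_\psi\TT F=\TT\pa_\psi F$.
\item {\bf Causal factorization.} $\TT(F\cdot G)=\TT F\star\TT G$ if $F$ is later than $G$.
\item {\bf Covariance.} $\TT$ commutes with translations.
\end{enumerate}
It is a bijection of $\fH[[\hbar]]$, and by \textbf{T\,2} neither $\TT$ nor $\TT^{-1}$ enlarges supports. Two further conditions are usually imposed.
\begin{enumerate}[{\bf T 1.}]
\setcounter{enumi}{4}
\item {\bf Field equation.} $\TT(\ph(f)\cdot F)=\ph(f)\cdot\TT F+\hbar\,\pa_{\Delta_F*f}\TT F$.
\item {\bf Unitarity.} Let $\overline\TT F\doteq(\TT F^*)^*$. For local $F_1,\dots,F_n$, $n\ge1$,
\[
\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\overline\TT\Big(\prod_{i\in I}F_i\Big)\star\TT\Big(\prod_{i\notin I}F_i\Big)=0\,.
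\]
\end{enumerate}

The unrenormalized operator is the exponential of a second order functional derivative. Since $\fH$ is stable under a single renormalized contraction, the same formula now makes sense after renormalization.

\begin{thm}\label{canonical}
Let
\[
\Gamma F\doteq\tfrac12\,\Gamma^{\Delta_F}F=\tfrac12\CT\big\langle F^{(2)},\Delta_F^\la\big\rangle\,.
\]
Then $\TT_0\doteq e^{\hbar\Gamma}$ is a time-ordering operator. It is Poincar\'e covariant, satisfies {\bf T\,5} and {\bf T\,6}, and acts as the identity on local functionals.
\end{thm}

\begin{proof}
The operator $\Gamma$ commutes with derivatives by Lemma~\ref{operations} and with Poincar\'e transformations by \textbf{P\,2}. It annihilates constants and, by \textbf{P\,4}, all local functionals. From \textbf{P\,2} we also get
\[
\Gamma(\ph(f)F)=\ph(f)\Gamma F+\pa_{\Delta_F*f}F\,.
\]
Since $\Gamma$ commutes with $\pa_{\Delta_F*f}$, this implies \textbf{T\,5}.

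We turn to \textbf{T\,3}. The chain rule and the evenness of $\Delta_F^\la$ give
\[
\Gamma\sfm=\sfm\big(\tfrac12\Gamma_{11}^{\Delta_F}+\tfrac12\Gamma_{22}^{\Delta_F}+\Gamma_{12}^{\Delta_F}\big)\,.
\]
Let $F$ be later than $G$. The mixed second derivative of $D^n(F\otimes G)$ is supported in $\supp F\times\supp G$. Near this set $\Delta_F^\la=\Delta_+^\la$ by \textbf{P\,3}, so $\Gamma_{12}^{\Delta_F}$ acts on $D^n(F\otimes G)$ as $D$. With \eqref{commute} we obtain
\[
\Gamma\,\sfm D^n(F\otimes G)=\sfm D^n(\Gamma F\otimes G)+\sfm D^n(F\otimes\Gamma G)+\sfm D^{n+1}(F\otimes G)\,.
\]
As $\Gamma$ does not enlarge supports, this can be iterated. The result is
\[
e^{\hbar\Gamma}(FG)=\sfm\, e^{\hbar D}(e^{\hbar\Gamma}F\otimes e^{\hbar\Gamma}G)=\TT_0F\star\TT_0G\,.
\]

It remains to prove \textbf{T\,6}. Put $K_{11}\doteq\overline\Delta_F$, $K_{22}\doteq\Delta_F$ and $K_{12}(x)\doteq K_{21}(-x)\doteq\Delta_+(x)$, and let $\Theta\doteq\frac12\sum_{i,j}\Gamma_{ij}^{K_{ij}}$. By \eqref{commute}, $\sfm\,e^{\hbar\Theta}(F\otimes G)=\overline\TT_0F\star\TT_0G$. So we have to show that $\sfm\Theta^k\Phi=0$ for all $k$, where
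\[
\Phi\doteq\prod_{i=1}^n\big(F_i(\ph_2)-F_i(\ph_1)\big)\,.
\]
In $\sfm\Theta^k\Phi$ replace the $k$ operators $Q_K$ by multiplication with $K^{\la_1},\dots,K^{\la_k}$, where all $\re\la_j$ are large. This gives a sum over graphs of integrals of continuous functions of $n$ vertices $x_1,\dots,x_n$. Each vertex carries a label $\epsilon_i\in\{1,2\}$, which is summed over with the sign $(-1)^{\epsilon_i}$. A line from $x_i$ to $x_j$ contributes a derivative of $K^\la_{\epsilon_i\epsilon_j}(x_i-x_j)$, and lines from a vertex to itself vanish by \textbf{P\,4}.

By \textbf{P\,3}, $K^\la_{\epsilon_i\epsilon_j}(x_i-x_j)$ does not depend on $\epsilon_i$ when $x_i^0>x_j^0$. Wherever the times of the vertices are distinct, the sum over the label of the latest vertex is therefore zero. So the whole expression vanishes. Keeping $\la_2,\dots,\la_k$ large, we continue it in $\la_1$ to $\re\la_1>-1$ and take the constant term. This is allowed by the bound on the order in Lemma~\ref{bernstein}. Doing the same with $\la_2,\dots,\la_k$ in turn, we arrive at $\sfm\Theta^k\Phi=0$.
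\end{proof}

\subsection{Renormalization prescriptions}

Next we describe a general prescription. Let $\pi$ be a partition of $\{1,\dots,l\}$ into $p$ blocks. We use on $\M^l$ the linear coordinates $(x,z)$, where $x=(x_1,\dots,x_p)$ lists the first point of each block and $z$ lists the differences between the other points and the first point of their block. A \emph{layer} of type $\pi$ is a finite sum
\[
u=\sum_\al u_\al(x)\,\pa^\al\delta(z)\,,\qquad u_\al=\int\frac{(-z)^\al}{\al!}\,u\,dz\in\Dc(\M^p)\,.
\]
The derivatives of multilocal functionals are sums of layers. A \emph{Wick functional} is a linear functional $\tau$ on sums of layers such that $u_\al\mapsto\tau(u_\al\pa^\al\delta)$ is an invariant distribution for all $\pi$ and $\al$.

\begin{defn}
A \textbf{renormalization prescription} is a map $\TT':\F_\ml\to\F_\mc[[\hbar]]$ of the form
\begin{equation}\label{wick}
\TT'F(\ph)=F(\ph)+\sum_{k\ge1}\hbar^k\sum_{l\le L_k}\tau_{k,l}\big(F^{(l)}(\ph)\big)\,,
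\end{equation}
with Wick functionals $\tau_{k,l}$ and finite $L_k$, which satisfies {\bf T\,1} and satisfies {\bf T\,3} for products of local functionals.
\end{defn}

Formula \eqref{wick} is the causal Wick expansion. It is the form in which the translation invariant Epstein--Glaser construction delivers the time-ordered products $\TT'(F_1\cdots F_n)$ \cite{EG,BDF}. The domain of \cite{Rej,FR} is $\Dc_{\TT'}\doteq\TT'(\F_\ml[[\hbar]])$.

To extend a prescription we must recognize layers inside an arbitrary holonomic kernel. Let $Q_{ab}$ belong to the regulator $|y_a-y_b|^{2\la}$, formed with the Euclidean norm, and put
\[
E_\pi\doteq\prod_{a\sim b}(1-Q_{ab})\prod_{a\not\sim b}Q_{ab}\,.
\]
Here $a<b$, the symbol $\sim$ means lying in the same block of $\pi$, and the factors are taken in some fixed order.

\begin{lem}\label{projections}
\begin{enumerate}[(a)]
\item $E_\pi u$ is supported in $\supp u\cap\{z=0\}$. For holonomic invariant $t$ there is an $r$ such that $z^\al E_\pi[t,f]=0$ for all $f$ and all $|\al|>r$.
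\item $E_\pi$ is the identity on layers of type $\pi$ and annihilates layers of all other types.
\item If $\pi$ has no block with just one element, then $E_\pi$ annihilates every $f(y_a)\otimes v$ with $f\in\Dc(\M)$ and $v\in\fH_{l-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Away from $y_a=y_b$ the regulator is smooth, entire in $\la$ and equal to $1$ at $\la=0$. So $(1-Q_{ab})u$ is supported in $\{y_a=y_b\}$, and no factor enlarges supports. The same argument, applied to $t$, shows that $E_\pi[t,f]=[t',f]$, where $t'$ has finite order and is supported in $\{z=0\}$.

(b) Let $u$ be a layer. If $a,b$ lie in the same block of its type, then $|y_a-y_b|^{2\la}u=0$ for large $\re\la$, so $Q_{ab}u=0$. If they lie in different blocks, with first points $x_i$ and $x_j$, then $|y_a-y_b|^{2\la}u$ is a sum of layers multiplied by derivatives of $|x_i-x_j|^{2\la}$. As a distribution on $\RR^4$, $|\cdot|^{2\la}$ is holomorphic near $\la=0$ with value $1$. Hence $Q_{ab}u=u$, and (b) follows.

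(c) The operators $Q_{bc}$ with $b,c\ne a$ preserve the form $f(y_a)\otimes v$. Using $y_a-y_b$ as a coordinate in place of $y_a$, we see from the same holomorphy that $Q_{ab}$ acts on it as the identity. By assumption $E_\pi$ contains a factor $1-Q_{ab}$ or $1-Q_{ba}$.
\end{proof}

\subsection{Associativity on the whole algebra}

\begin{thm}\label{main}
Every renormalization prescription $\TT'$ is the restriction of a time-ordering operator $\TT$ on $\fH[[\hbar]]$, which satisfies {\bf T\,5} if $\TT'$ does. The formula
\[
A\T B\doteq\TT(\TT^{-1}A\cdot\TT^{-1}B)
\]
defines a commutative and associative product on the whole $*$-algebra $(\fH[[\hbar]],\star)$, and extends the product on $\Dc_{\TT'}$. It is translation covariant, every $\pa_\psi$ is a derivation of it, and $A\T B=A\star B$ whenever $A$ is later than $B$.
\end{thm}

\begin{proof}
The statements about $\T$ follow at once from \textbf{T\,1}--\textbf{T\,4}, because $\TT^{-1}$ does not enlarge supports. We construct $\TT$ by correcting $\TT_0$ order by order.

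We call a map $F\mapsto\sum_{l\le L}\int R_lF^{(l)}$ a \emph{Wick operator} if each $R_l$ is a series whose terms are linear combinations of compositions of operators $Q_K$ on $\M^l$. The series is required to terminate on every $[t,f]$ with $t$ holonomic and invariant, possibly depending on further points, and to do so at a place depending only on $t$. Multiplication by a smooth invariant function counts as a $Q_K$, with $P=1$.

By Lemma~\ref{operations} and \eqref{CTt}, Wick operators preserve $\fH$, commute with derivatives and translations, and form an algebra. Apply \eqref{CTt} to $t=\pa^\al\delta(z)$ and $f=u_\al(x)\chi(z)$, where $\chi=1$ near $0$. This shows that $u\mapsto\int R_lu$ restricts to a Wick functional on layers.

Suppose that $\TT^{[k]}$ is a time-ordering operator whose coefficients are Wick operators, that it agrees with $\TT'$ on $\F_\ml$ modulo $\hbar^k$, and that it satisfies \textbf{T\,5} if $\TT'$ does. For $k=1$ we take $\TT_0$. Let $Z$ be the coefficient of $\hbar^k$ in $\TT'-\TT^{[k]}$. On $\F_\ml$ it has the form
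\[
ZF(\ph)=\sum_{l\le L}\rho_l\big(F^{(l)}(\ph)\big)
\]
with Wick functionals $\rho_l$. We may take them symmetric under permutations, and $\rho_0=0$ by \textbf{T\,1}.

\emph{The form of $Z$.} Comparing \textbf{T\,3} for $\TT'$ and $\TT^{[k]}$ we find $Z(FG)=ZF\cdot G+F\cdot ZG$, if $F,G$ are products of local functionals and $F$ is later than $G$. Consider a point $(x_1,\dots,x_p)$ whose entries are not all equal. A spacelike hyperplane divides the $x_i$ into a later and an earlier group, both nonempty. Let $u_\al=g_1\otimes\dots\otimes g_p$, with $g_i$ supported near $x_i$. Then $u_\al\pa^\al\delta$ is the kernel of a product $FG$ as above, with $F(0)=G(0)=0$. Thus
\[
l!\,\rho_l(u_\al\pa^\al\delta)=Z(FG)(0)=0\,.
\]
Such $u_\al$ span a dense set of test functions near the point. So the invariant distribution $u_\al\mapsto\rho_l(u_\al\pa^\al\delta)$ is supported on the thin diagonal. It therefore equals $q_{\pi,\al}(\pa)\delta(\xi)$, where $q_{\pi,\al}$ is a polynomial and
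\[
\xi\doteq(x_2-x_1,\dots,x_p-x_1)\in\RR^N\,,\qquad N=4(p-1)\,.
\]

\emph{Extension of $Z$.} For $p>1$ the family
\[
\delta^\la(\xi)\doteq\frac{2\la}{|S^{N-1}|}\,|\xi|^{2\la-N}
\]
is holomorphic near $\la=0$ as a distribution, and $\delta^0=\delta$. Let $Q_{\pi,\al}$ belong to the regulator $q_{\pi,\al}(\pa)\delta^\la(\xi)$. For $p=1$ let it be multiplication by the constant $q_{\pi,\al}$. We define
\[
\hat ZF\doteq\sum_{l=1}^L\int R_lF^{(l)}\,,\qquad R_l\doteq\sum_\pi\sum_\al Q_{\pi,\al}\,\frac{(-z)^\al}{\al!}\,E_\pi\,.
\]
By Lemma~\ref{projections}(a) this is a Wick operator, and by Lemma~\ref{projections}(b) it agrees with $Z$ on $\F_\ml$.

If $u$ vanishes near the thin diagonal, then $R_lu=0$. Indeed, $E_\pi u=0$ for $p=1$. For $p>1$ we have $\xi\neq0$ on the support of $E_\pi u$, and there $\delta^\la$ is smooth, entire in $\la$ and zero at $\la=0$. Now let $F,G\in\fH$ have disjoint supports. Then $(FG)^{(l)}-F^{(l)}G-FG^{(l)}$ vanishes near the thin diagonal, so
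\[
\hat Z(FG)=\hat ZF\cdot G+F\cdot\hat ZG\,.
\]
Since $\hat Z$ does not enlarge supports, $e^{\hbar^k\hat Z}$ is multiplicative on such pairs. Therefore
\[
\TT^{[k+1]}\doteq\TT^{[k]}\circ e^{\hbar^k\hat Z}
\]
is a time-ordering operator. Its coefficients are Wick operators, and it agrees with $\TT'$ on $\F_\ml$ modulo $\hbar^{k+1}$.

\emph{The field equation.} If $\TT'$ satisfies \textbf{T\,5}, then $Z(\ph(f)F)=\ph(f)ZF$ on $\F_\ml$. Evaluating at $\ph=0$ as above, we find that $q_{\pi,\al}=0$ whenever $\pi$ has a block with one element. By Lemma~\ref{projections}(c), $\hat Z(\ph(f)F)=\ph(f)\hat ZF$ then holds for all $F\in\fH$. So $\TT^{[k+1]}$ satisfies \textbf{T\,5}.

This completes the induction. Each coefficient of $\TT^{[k]}$ is eventually independent of $k$, and the limit is the desired operator $\TT$.
\end{proof}

Unitarity concerns only local functionals, so $\TT$ inherits it from $\TT'$. The theorem also shows that the time-ordered products of every such prescription are equicausal. For general spacetimes this is taken as a hypothesis in \cite{GrR}.

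\begin{cor}
Let $V\in\fH$, for example a local interaction. Let $g$ be a formal coupling constant and $\mathcal S\doteq e_\TT^{igV/\hbar}$. The M{\o}ller map $R_V(F)\doteq\mathcal S^{\star-1}\star(\mathcal S\T F)$ is a bijection of $\fH((\hbar))[[g]]$, with inverse
\[
R_V^{-1}(F)=e_\TT^{-igV/\hbar}\T(\mathcal S\star F)\,.
\]
Hence $F\star_VG\doteq R_V^{-1}(R_VF\star R_VG)$ is an associative product on this space.
\end{cor}

\begin{proof}
Both products are defined and associative on this space, and $\mathcal S=1+O(g)$ is invertible for each of them.
\end{proof}

\section{Limits of the construction}\label{limits}

\subsection{Microcausal functionals}

It is natural to ask whether $\fH$ can be replaced by all microcausal or all equicausal functionals. No continuous extension from the regular functionals exists, but this does not rule out a discontinuous one. We exclude it under a weak form of Einstein causality for a product $\bullet$:
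\begin{itemize}
\item[\bf (E)] $\pa_{\Delta*h}(X\bullet Y)=0$ whenever $\supp h$ is spacelike to $\supp X\cup\supp Y$.
\end{itemize}
This says that $X\bullet Y$ commutes with $\ph(h)$ under $\star$. It follows from each of the following conditions separately: field independence; the inclusion $\supp(X\bullet Y)\subset\supp X\cup\supp Y$; causal factorization for three factors.

\begin{thm}\label{nogo1}
There are a cubic microcausal functional $A$ and a quadratic local functional $B$ with the following property. For every prescription $\TT'$ satisfying the field equation, the product on $\Dc_{\TT'}$ has no bilinear extension to $\Dc_{\TT'}+\CC A$ which takes values in power series of smooth functionals and satisfies {\bf (E)}. Moreover $\WF A^{(l)}(\ph)\subset\Lambda_l$, as for holonomic functionals.
\end{thm}

\begin{proof}
Choose a real test function $\chi\ne0$ and a test function $\chi_1$ equal to $1$ near $\supp\chi$. Put
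\[
B\doteq\int\chi_1\big((\Box+m^2)\ph\big)^2\,,\qquad C_\omega\doteq\ph(\chi\cos\omega x^1)^2+\ph(\chi\sin\omega x^1)^2\,.
\]
By \textbf{T\,5}, $\Dc_{\TT'}$ contains all polynomials in smeared fields. It contains $B$ as well, since $\TT'B-B$ is constant by \textbf{T\,2} and \textbf{T\,5}. Write $\T$ for its product. Using \textbf{T\,5} twice, we find for $\supp g\subset\supp\chi$
\[
\big(\ph(g)^2\T B\big)(0)=\hbar^2\,\pa^2_{\Delta_F*g}B=-2\hbar^2\int g^2\,.
\]
Hence $(C_\omega\T B)(0)=-2\hbar^2\int\chi^2$ for every $\omega$.

Choose open balls $O_j$ shrinking to a point $x_\infty$, such that their closures, $x_\infty$ and $\supp\chi_1$ are mutually spacelike. Pick real $f_j,h_j\in\Dc(O_j)$ such that $\psi_j\doteq\Delta*h_j$ satisfies $\int f_j\psi_j=1$. Let $n_j$ be the $C^j$ norm of $\psi_j$ on the ball of radius $j$ around the origin. Set $c_j\doteq j(1+n_j)$ and choose $\omega_j$ with $\omega_j^2\ge2^jc_j\|f_j\|_{C^j}$. We define
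\[
A\doteq\sum_jA_j\,,\qquad A_j\doteq c_j\,\ph(f_j)\,C_{\omega_j}\,.
\]
The kernel of $A$ is $\al(y_1,y_2^1-y_3^1)\chi(y_2)\chi(y_3)$, where $\al(x,s)=\sum_jc_jf_j(x)\cos\omega_js$. By the choice of $\omega_j$, the distribution $\al$ and all its $x$-derivatives are second $s$-derivatives of continuous functions. Simultaneous translations act on $\al$ only through $x$. The integration by parts leading to \eqref{estimate} thus gives the same decay, with $r=2$, for all derivatives of $A$. So $\WF A^{(l)}(\ph)\subset\Lambda_l$, and $A$ is microcausal and even equicausal.

Suppose that $\bullet$ is an extension as in the statement. The supports of $A-A_j$ and $B$ are spacelike to $O_j$. By \textbf{(E)} and the field independence of $\T$,
\[
\pa_{\psi_j}(A\bullet B)=\pa_{\psi_j}(A_j\T B)=c_j\,C_{\omega_j}\T B\,.
\]
The coefficient $X$ of $\hbar^2$ in $A\bullet B$ therefore satisfies $\langle X^{(1)}(0),\psi_j\rangle=-2c_j\int\chi^2$. But $X^{(1)}(0)$ is a compactly supported distribution, so the left side is $O(n_j)$. This contradicts the choice of $c_j$.
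\end{proof}

\subsection{Globally hyperbolic spacetimes}

The construction of \cite{FR} works on every globally hyperbolic spacetime, while ours used momentum conservation in \eqref{estimate}. We now show that this is a real obstruction. Consider $M\doteq(0,\infty)\times\mathbb T^3$ with the metric
\[
-d\tau^2+\tau^2d\eta^2+dx_2^2+dx_3^2\,,\qquad\eta\in\RR/(\log8)\ZZ\,,\quad x_2\in\RR/3\ZZ\,,\quad x_3\in\RR/4\ZZ\,.
\]
It is flat and globally hyperbolic. Let $m>0$, and let $\star$ be defined by any Hadamard two-point function $\Delta_+$ on $M$, with the wave front set given in \cite{Rad}. For $k\in\Dc(M^2)$ and $n\geq0$ we put $A_k^n\doteq\int k(x,y)\ph(x)^n\ph(y)^n$.

\begin{thm}\label{nogo2}
There is no $\CC[[\hbar]]$-submodule $\fA\subset\F_\mc(M)[[\hbar]]$ with a $\CC[[\hbar]]$-bilinear product $\bullet:\fA\times\fA\to\fA$ such that
\begin{enumerate}[(i)]
\item $\fA$ contains all $\ph^n(f)$ and $A_k^n$ and is closed under $\star$ and the $\pa_\psi$;
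\item $\bullet$ is commutative and associative, and $X\bullet Y=X\star Y$ if $X$ is later than $Y$;
\item every $\pa_\psi$ is a derivation of $\bullet$;
\item each coefficient of $(A_k^n\bullet\ph^4(h))(0)$ is continuous in $k$.
\end{enumerate}
\end{thm}

On $\M$ all four conditions hold for $\fA=\fH[[\hbar]]$. For (iv), note that by \eqref{CTt} each coefficient is a finite sum of pairings $\langle t,f\rangle$, in which $t$ is independent of $k$ and $f$ depends continuously on $k$. The idea of the proof is that on $M$ energy can be gained by going around a closed loop of null geodesics.

\begin{proof}
Suppose that $(\fA,\bullet)$ exists. Let $p_0,p_1,p_2$ be the points with $\eta=x_2=x_3=0$ and $\tau=1,4,8$. Let $U_0,U_1,U_2$ be small neighbourhoods of them, with variables $x,z,y$ respectively.

\emph{Step 1: values forced by causality.} Let $U\subset U_0$ and $U'\subset U_2$ be open sets such that $\Delta_+$ is smooth on $U\times U'$, and hence on $U'\times U$. We claim that for $k\in\Dc(U\times U')$ and $h\in\Dc(U_1)$,
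\begin{equation}\label{forced}
\big(A_k^n\bullet\ph^4(h)\big)(0)=24\,\hbar^4\,\delta_{n,2}\int k(x,y)h(z)\,\Delta_+(z,x)^2\Delta_+(y,z)^2\,.
\end{equation}
For $n=0$ this follows from (ii). For $n>0$ and $k=f\otimes g$, condition (ii) gives
\[
\big(\ph^n(g)\star\ph^n(f)\big)\bullet\ph^4(h)=\ph^n(g)\star\ph^4(h)\star\ph^n(f)\,.
\]
On the left we have
\[
\ph^n(g)\star\ph^n(f)=\sum_j\hbar^jj!\binom nj^2A^{n-j}_{k_j}\,,\qquad k_j(x,y)\doteq k(x,y)\Delta_+(y,x)^j\,,
\]
with smooth $k_j$. By Wick's theorem, the value of the right side at $\ph=0$ is what one obtains by applying \eqref{forced} to each term of this sum. By induction on $n$ we know \eqref{forced} for the terms with $j>0$, so it holds for $j=0$ too. By (iv) it extends from products $f\otimes g$ to all $k$.

Now take test functions $f,h,g$ with disjoint supports, equal to $1$ on $U_0,U_1,U_2$ respectively. Let $X$ be the coefficient of $\hbar^6$ in $(\ph^5(f)\star\ph^5(g))\bullet\ph^5(h)$, and let $u$ be the restriction of $X^{(3)}(0)$ to $U_0\times U_1\times U_2$. By (iii), $\langle u,\psi_0\otimes\psi_1\otimes\psi_2\rangle$ is the coefficient of $\hbar^6$ in
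\[
125\,\Big(\big(\ph^4(\psi_0)\star\ph^4(\psi_2)\big)\bullet\ph^4(\psi_1)\Big)(0)\,.
\]
Expanding the star product and using \eqref{forced}, we conclude that
\begin{equation}\label{cycle}
u=c\,u_0\,,\qquad u_0\doteq\Delta_+(x,y)^2\Delta_+(z,x)^2\Delta_+(y,z)^2\,,\quad c\ne0\,,
\end{equation}
outside the singular support of $\Delta_+(x,y)$.

\emph{Step 2: the geometry.} The spacetime $M$ is a quotient of the causally convex wedge $\{x^0>|x^1|\}\subset\M$, where $x^0=\tau\cosh\eta$ and $x^1=\tau\sinh\eta$. Its commutator function is the locally finite sum of the images of $\Delta$. Near a pair of points, subtract from $\Delta_+$ the Minkowski two-point functions of those images which are null separated. The difference has a positive frequency wave front set and a smooth antisymmetric part, so it is smooth.

The squared interval between $(\tau,0,0,0)$ and the image of $(\tau',0,0,0)$ with winding numbers $(n,j,l)$ is
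\[
-(\tau-\tau')^2+\tau\tau'(8^n+8^{-n}-2)+9j^2+16l^2\,.
\]
For the pair $p_0,p_1$ it vanishes exactly at $(0,\pm1,0)$, for $p_1,p_2$ exactly at $(0,0,\pm1)$, and for $p_0,p_2$ exactly at $(\pm1,0,0)$. Let $\sigma_1,\dots,\sigma_6$ be the corresponding squared intervals, in this order, as functions of $(x,z,y)$. Modulo smooth functions,
\[
\Delta_+(z,x)=W_1+W_2\,,\qquad\Delta_+(y,z)=W_3+W_4\,,\qquad\Delta_+(x,y)=W_5+W_6\,,
\]
where $W_i=W(\sigma_i\pm i0)$, with $W$ from \eqref{W}.

The wave front set of $W_i$ at $(p_0,p_1,p_2)$ is the ray through a multiple $\theta_i$ of $d\sigma_i$. This covector consists of the null covector of the geodesic at the first argument of $\Delta_+$ and minus its parallel transport at the second. In the coframe $(d\tau,\tau d\eta,dx_2,dx_3)$, and up to one common sign,
\begin{align*}
\theta_{1,2}&=\big(-(1,0,\pm1,0),\ (1,0,\pm1,0),\ 0\big)\,,\\
\theta_{3,4}&=\big(0,\ -(1,0,0,\pm1),\ (1,0,0,\pm1)\big)\,,\\
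\theta_{5,6}&=\big((1,\pm1,0,0),\ 0,\ -\tfrac18(1,\pm1,0,0)\big)\,.
\end{align*}
The factor $\frac18$ is the redshift: the coefficient of $d\eta$ is conserved along the geodesic.

These six covectors are linearly independent. In a vanishing linear combination, the components at $p_0$ and $p_1$ force all coefficients to be equal, and the component at $p_2$ then forces them to be zero. On the other hand,
\[
\theta\doteq3(\theta_1+\theta_2)+2(\theta_3+\theta_4)+4(\theta_5+\theta_6)=(2\,d\tau,\,2\,d\tau,\,3\,d\tau)
\]
has all three components in the same open light cone.

\emph{Step 3: the wave front set.} We complete $\sigma_1,\dots,\sigma_6$ to a coordinate system. In these coordinates $u_0$ is defined on a whole neighbourhood of $(p_0,p_1,p_2)$. By \eqref{cycle}, $u-cu_0$ is supported in $\{\sigma_5\sigma_6=0\}$. It has locally finite order, so by \cite[Theorem 2.3.3]{Hor}
\[
(\sigma_5\sigma_6)^Nu=c\,(\sigma_5\sigma_6)^Nu_0
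\]
near this point, for some $N\ge1$.

Expanding the squares, we write $u_0=8W_1\cdots W_6+u_1$. Each term of $u_1$ is a smooth function times a distribution independent of one of the $\sigma_i$. Since all six coefficients of $\theta$ are nonzero, $\theta\notin\WF(u_1)$.

The remaining term $(\sigma_5\sigma_6)^NW_1\cdots W_6$ is a tensor product of distributions of one variable. Multiply each factor by a cutoff equal to $1$ near $0$ and take its Fourier transform in the direction of $\theta_i$. For $W(s\pm i0)$ the modulus tends to a nonzero constant. For $s^NW(s\pm i0)$ it is asymptotic to a nonzero multiple of $|\kappa|^{-N-1}$, where $\kappa$ is the dual variable, because the coefficient $a(0)$ of the logarithm in \eqref{W} is not zero. However small the cutoffs are, the product of these transforms is not rapidly decreasing along the ray through $\theta$.

Hence $\theta\in\WF((\sigma_5\sigma_6)^Nu)\subset\WF(u)$. This contradicts the microcausality of $X$.
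\end{proof}

\section{Conclusions}

On Minkowski space the renormalized theory has the same algebraic shape as the unrenormalized one. A single space of observables carries both the operator product and the time-ordered product, and the latter is equivalent to the pointwise product. The two negative results explain the form of this statement. The domain cannot consist of all functionals obeying the microcausal wave front condition, or even the momentum conserving one, so a further restriction such as holonomicity is needed. Global hyperbolicity alone is not sufficient either.

Some questions are not settled here. We have treated only the scalar field. The extension in Theorem~\ref{main} is not claimed to be unique, and we have proved Lorentz covariance only for $\TT_0$. Finally, the mechanism of Theorem~\ref{nogo2} is absent when energy is conserved, and we do not know whether a common domain exists on every stationary spacetime.

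\end{document}
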